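\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lmma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{xmpl}[dfn]{Example}
\newtheorem{rmrk}[dfn]{Remark}

\newcommand{\bbr}{\mathbb{R}}
\newcommand{\cla}{\mathcal{A}}
\newcommand{\clb}{\mathcal{B}}
\newcommand{\clm}{\mathcal{M}}
\newcommand{\en}{\mathrm{E}_0}
\newcommand{\kk}{\mathrm{k}}

\title[An uncountable family of CCR flows]{An elementary classification of an uncountable family of $2$-parameter CCR flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arjunan, Srinivasan and Sundar classified an uncountable family of $2$-parameter CCR flows up to cocycle conjugacy. We give a short, self-contained proof of their theorem. The shape of the underlying region is read off from one inclusion between local algebras. A weak limit along the boundary of the region shows that every cocycle conjugacy preserves the vacuum state, and this determines the multiplicity. No units, gauge groups or product systems are needed.
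\end{abstract}

\maketitle

\section{Introduction}

The theory of $\en$-semigroups began with Powers \cite{Pow}. Its basic examples are the CCR flows, and for one parameter Arveson showed that these fall into countably many cocycle conjugacy classes (see \cite{Arveson}). Arjunan, Srinivasan and Sundar \cite{ASS} discovered that two parameters behave differently. They considered the CCR flow of the translations on $L^2(A,\kk)$, where $\kk$ is a separable Hilbert space and
\[
A=\big([0,\infty)\times[0,\infty)\big)\cup\big([1,\infty)\times[a,0)\big),\qquad a<0.
\]
Their main theorem \cite[Theorem 8.4]{ASS} says that the pair $(a,\dim\kk)$ is a complete invariant for cocycle conjugacy of the flows, for conjugacy of the flows, and for unitary equivalence of the translation semigroups. We give a new proof of this theorem, for finite and infinite $\dim \kk$.

The proof in \cite{ASS} describes the gauge group of a CCR flow by means of Arveson's one-parameter results, shows that the translations have no non-zero additive cocycles, and computes their intertwiners with block matrices. Arjunan and Sundar \cite{AS} extended the theorem to all modules over a cone, using gauge groups and groupoids. Sundar \cite{Sundar} then showed, through decomposable vectors, that a CCR flow determines its pure isometric representation. Shorter proofs of this were given by Srinivasan \cite{Srini} and by Sarkar and Sundar \cite{SS}. The closest to ours is Srinivasan's. It uses the description of the units in \cite[Theorem 5.10]{ASS}, which rests on \cite[Theorem 2.6.4]{Arveson}, to correct an isomorphism of product systems by a gauge cocycle so that it fixes the vacuum. The representation is then rebuilt from the additive vectors. After that, the translation semigroups still have to be classified.

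Our proof comes from one geometric observation: the strip along the lower boundary of $A$, when moved any distance to the right, stays inside one fixed thicker strip. The extra thickness needed is exactly $-a$, so $a$ is an invariant. This already gives uncountably many classes. Moreover, an operator localized in the strip can be sent to infinity without leaving an algebra on which the cocycle conjugacy is given by a single unitary. In the limit only its vacuum expectation survives. So the vacuum is preserved automatically, and there are no units to classify and no correction to make. The only results we quote are textbook facts about Fock space.

Several ingredients are known. The isomorphism $\theta$ of Lemma \ref{theta}, and the unitary built from it in Proposition \ref{intertwiner}, appear in the proof of \cite[Theorem 6.2]{ASS}, where the gauge group is assumed to act transitively on the units. Local algebras serve as cocycle conjugacy invariants in \cite{IS} and \cite[Section 5]{Srini}. That clustering forces the uniqueness of an invariant state is a classical principle of algebraic quantum field theory (see \cite[Section 2.2.2]{HM}). Lemma \ref{one particle} is the familiar description of the first chaos (see \cite{Tsi}), and is a form of \cite[Proposition 4.1]{Srini}. What we add is the use of the strips in Propositions \ref{shape} and \ref{vacuum}, and the quadrant argument of Lemma \ref{multiplicity}.

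The sections are arranged as follows. In Section 2 we set up notation and define the flows. In Section 3 we recover $a$ from the local algebras. In Section 4 we show that a cocycle conjugacy preserves the vacuum, and obtain a unitary between the one-particle spaces. In Section 5 we recover $\dim\kk$ and conclude the theorem.

\section{Preliminaries}

We write $P=[0,\infty)\times[0,\infty)$. Hilbert spaces are complex, separable and non-zero, and inner products are linear in the second variable. For a unitary $U$ we put $Ad(U)(T)=UTU^*$.

\begin{dfn}\rm
An $\en$-semigroup on $B(H)$ is a point-$\sigma$-weakly continuous semigroup $\alpha=\{\alpha_x\}_{x\in P}$ of normal unital $*$-endomorphisms with $\alpha_0=Id$. An $\alpha$-cocycle is a strongly continuous family of unitaries with $U_{x+y}=U_x\alpha_x(U_y)$ for $x,y\in P$. An $\en$-semigroup $\beta$ is conjugate to $\alpha$ if $\beta_x=Ad(U)\circ\alpha_x\circ Ad(U^*)$ for some unitary $U$ and all $x\in P$. It is cocycle conjugate to $\alpha$ if it is conjugate to $\{Ad(U_x)\circ\alpha_x\}_{x\in P}$ for some $\alpha$-cocycle $\{U_x\}_{x\in P}$.
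\end{dfn}

Let $\Gamma(K)$ be the symmetric Fock space over $K$, with vacuum vector $\Omega$, vacuum state $\omega(T)=\langle\Omega|T\Omega\rangle$ and Weyl operators $W(f)$, $f\in K$. We identify $K$ with the one-particle subspace. The second quantization $\Gamma(V)$ of an isometry $V$ acts as $V^{\otimes n}$ on the $n$-particle space. We need two standard facts (see \cite[Sections 19 and 20]{KRP}). The Weyl operators generate $B(\Gamma(K))$ as a von Neumann algebra. There is a canonical identification $\Gamma(K'\oplus K'')=\Gamma(K')\otimes\Gamma(K'')$, under which $W(f\oplus g)=W(f)\otimes W(g)$ and the subspace $\Gamma(K')$ becomes $\Gamma(K')\otimes\Omega$.

\begin{xmpl}\label{flows}\rm
Let $a<0$, let $\kk$ be a Hilbert space, and put
\[
A=P\cup\big([1,\infty)\times[a,0)\big),\qquad K=L^2(A,\kk),\qquad H=\Gamma(K).
\]
Functions on $A$ are extended by zero to $\bbr^2$. Since $A+P\subseteq A$, the formula $(V_xf)(p)=f(p-x)$ defines an isometric representation $V=V^{(a,\kk)}$ of $P$ on $K$. The range of $V_x$ is $L^2(A+x,\kk)$. The CCR flow $\alpha=\alpha^{(a,\kk)}$ is defined by
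\begin{equation}\label{ccr}
\alpha_x(T)=1\otimes\Gamma(V_x)T\Gamma(V_x)^*\quad\text{on}\quad H=\Gamma(\ker V_x^*)\otimes\Gamma(V_xK),
\end{equation}
or equivalently by $\alpha_x(W(f))=W(V_xf)$. From (\ref{ccr}) we get
\begin{equation}\label{invariance}
\alpha_x(T)\Omega=\Gamma(V_x)T\Omega,\qquad \omega\circ\alpha_x=\omega .
\end{equation}
\end{xmpl}

For a Borel set $E\subseteq A$, put
\[
H(E)=\Gamma(L^2(E,\kk))\subseteq H,\qquad \clm(E)=\{W(f):f\in L^2(E,\kk)\}''.
\]
Then $\clm(E)=B(H(E))\otimes1$ on $H=H(E)\otimes H(A\setminus E)$. This gives the following.
\begin{enumerate}
\item[(M1)] $\clm(E)'=\clm(A\setminus E)$, and $\alpha_x(\clm(E))=\clm(E+x)$ for $x\in P$.
\item[(M2)] $\clm(E)\Omega=H(E)$. Hence $\clm(E)\subseteq\clm(F)$ if and only if $E\setminus F$ is a null set.
\item[(M3)] If $E_n$ increases to $A$, then $\bigcup_nH(E_n)$ is dense in $H$.
\end{enumerate}
When we compare two flows $\alpha=\alpha^{(a_1,\kk_1)}$ and $\beta=\alpha^{(a_2,\kk_2)}$, the associated objects are written $K_i$, $H_i$, $\Omega_i$, $\omega_i$ and $V^{(i)}$, for $i=1,2$.

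\section{Local algebras}

For $\en$-semigroups $\alpha$ on $B(H_1)$ and $\beta$ on $B(H_2)$, let
\[
\cla_x=\alpha_x(B(H_1))',\qquad \clb_x=\beta_x(B(H_2))',\qquad x\in P.
\]
The semigroup law gives $\cla_x\subseteq\cla_{x+y}$ and $\alpha_x(\cla_y)\subseteq\cla_{x+y}$. So $\bigcup_x\cla_x$ is an $\alpha$-invariant $*$-algebra.

\begin{lmma}\label{theta}
If $\alpha$ and $\beta$ are cocycle conjugate, there is a $*$-isomorphism $\theta:\bigcup_x\cla_x\to\bigcup_x\clb_x$ such that, for every $x\in P$,
\begin{enumerate}
\item[(1)] $\theta(\cla_x)=\clb_x$, and on $\cla_x$ the map $\theta$ is implemented by a unitary from $H_1$ to $H_2$, and
\item[(2)] $\theta\circ\alpha_x=\beta_x\circ\theta$.
\end{enumerate}
\end{lmma}

\textit{Proof.} Replacing $\beta$ by a conjugate, we may assume that $\beta_x=Ad(U_x)\circ\alpha_x$ for an $\alpha$-cocycle $\{U_x\}_{x\in P}$. Then $Ad(U_x)$ maps $\cla_x$ onto $\clb_x$. Since $U_{x+y}=U_x\alpha_x(U_y)$ and $\alpha_x(U_y)$ commutes with $\cla_x$, the maps $Ad(U_{x+y})$ and $Ad(U_x)$ agree on $\cla_x$. So they patch together to a $*$-isomorphism $\theta$ satisfying (1). For $T\in\cla_y$,
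\[
\beta_x(\theta(T))=U_x\alpha_x(U_yTU_y^*)U_x^*=U_{x+y}\alpha_x(T)U_{x+y}^*=\theta(\alpha_x(T)),
\]
which is (2). \hfill $\Box$

\medskip

Now let $\alpha=\alpha^{(a,\kk)}$. For $t>0$, consider the strip
\[
D_t=A\setminus(A+(0,t))=\big([0,1)\times[0,t)\big)\cup\big([1,\infty)\times[a,a+t)\big).
\]
By (M1), $\cla_{(0,t)}=\clm(D_t)$.

\begin{lmma}\label{strips}
Let $s,t>0$.
\begin{enumerate}
\item[(1)] For $(r,u)\in P$, we have $\alpha_{(r,u)}(\cla_{(0,t)})\subseteq\cla_{(0,t+u-a)}$.
\item[(2)] $\alpha_{(1,0)}(\cla_{(0,1)})\subseteq\cla_{(0,s)}$ if and only if $s\geq1-a$.
\end{enumerate}
\end{lmma}

\textit{Proof.} By (M1) and (M2), these are statements about sets. Points of $D_t+(r,u)$ lie in $A$ and have second coordinate less than $t+u$. Points of $A+(0,t+u-a)$ have second coordinate at least $t+u$. Hence $D_t+(r,u)\subseteq D_{t+u-a}$. This proves (1), and the `if' part of (2). Conversely, $D_1+(1,0)$ contains the square $[1,2)\times[0,1)$, which lies in $D_s$ up to a null set only when $a+s\geq1$. \hfill $\Box$

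\begin{ppsn}\label{shape}
If $\alpha=\alpha^{(a_1,\kk_1)}$ and $\beta=\alpha^{(a_2,\kk_2)}$ are cocycle conjugate, then $a_1=a_2$.
\end{ppsn}

\textit{Proof.} The isomorphism $\theta$ carries $\alpha_{(1,0)}(\cla_{(0,1)})$ onto $\beta_{(1,0)}(\clb_{(0,1)})$, and $\cla_{(0,s)}$ onto $\clb_{(0,s)}$. By Lemma \ref{strips}(2), the conditions $s\geq1-a_1$ and $s\geq1-a_2$ are therefore equivalent. \hfill $\Box$

\section{The vacuum and the one-particle space}

We begin with two lemmas about a single flow $\alpha=\alpha^{(a,\kk)}$.

\begin{lmma}\label{clustering}
For $T\in B(H)$ and $\xi\in H$, we have $\langle\xi|\alpha_{(n,0)}(T)\xi\rangle\to\omega(T)\|\xi\|^2$ as $n\to\infty$.
\end{lmma}

\textit{Proof.} The sets $E_n=A\setminus(A+(n,0))$ increase to $A$. If $\xi\in H(E_m)$ and $n\geq m$, then $\xi$ has the form $\xi'\otimes\Omega$ in the factorization (\ref{ccr}) for $x=(n,0)$. Hence $\langle\xi|\alpha_{(n,0)}(T)\xi\rangle=\omega(T)\|\xi\|^2$. Such vectors are dense by (M3), and $\|\alpha_{(n,0)}(T)\|\leq\|T\|$. \hfill $\Box$

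\begin{lmma}\label{one particle}
A vector $\xi\in H$ belongs to $K$ if and only if $\xi\perp\Omega$ and $\xi\in H(D_t)+H(A\setminus D_t)$ for every $t>0$.
\end{lmma}

\textit{Proof.} If $\xi\in K$, write $\xi=1_{D_t}\xi+1_{A\setminus D_t}\xi$. For the converse, let $h(p)\geq0$ be the vertical distance from $p\in A$ to the lower edge of $A$, so that $D_t=\{h<t\}$. For $n\geq 2$, the $n$-particle component $\xi_n\in L^2(A^n,\kk^{\otimes n})$ of $\xi$ vanishes almost everywhere outside $D_t^n\cup(A\setminus D_t)^n$. Letting $t$ run over the positive rationals, we see that $\xi_n$ vanishes almost everywhere outside
\[
\{(p_1,\dots,p_n)\in A^n:h(p_1)=\dots=h(p_n)\}.
\]
This set is null, because the level sets of $h$ are null. So $\xi_n=0$ for $n\geq2$, and $\xi\in K$. \hfill $\Box$

\medskip

For the rest of this section, assume that $\alpha=\alpha^{(a_1,\kk_1)}$ and $\beta=\alpha^{(a_2,\kk_2)}$ are cocycle conjugate, and let $\theta$ be as in Lemma \ref{theta}. By Proposition \ref{shape}, the two flows have the same $a$, the same region $A$ and the same strips $D_t$. Put $\cla=\bigcup_{t>0}\cla_{(0,t)}$. By Lemma \ref{strips}(1), this $*$-algebra is invariant under every $\alpha_x$.

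\begin{ppsn}\label{vacuum}
For every $T\in\cla$, we have $\omega_2(\theta(T))=\omega_1(T)$.
\end{ppsn}

\textit{Proof.} Let $T\in\cla_{(0,t)}$. By Lemma \ref{strips}(1), all the operators $\alpha_{(n,0)}(T)$ lie in the single algebra $\cla_{(0,t-a)}$. On this algebra $\theta=Ad(U)$ for some unitary $U:H_1\to H_2$. Using (\ref{invariance}) and Lemma \ref{theta}(2), we get, for every $n$,
\begin{align*}
\omega_2(\theta(T))&=\omega_2\big(\beta_{(n,0)}(\theta(T))\big)=\omega_2\big(\theta(\alpha_{(n,0)}(T))\big)\\
&=\langle U^*\Omega_2|\alpha_{(n,0)}(T)U^*\Omega_2\rangle .
\end{align*}
By Lemma \ref{clustering}, the last expression tends to $\omega_1(T)$. \hfill $\Box$

\begin{ppsn}\label{intertwiner}
There is a unitary $L:K_1\to K_2$ such that $LV^{(1)}_x=V^{(2)}_xL$ for all $x\in P$.
\end{ppsn}

\textit{Proof.} Define $Z(T\Omega_1)=\theta(T)\Omega_2$ for $T\in\cla$. Proposition \ref{vacuum}, applied to $T^*T$, shows that $Z$ is well defined and isometric. By (M2) and Lemma \ref{theta}(1), it maps $H_1(D_t)$ onto $H_2(D_t)$ for every $t>0$. By (M3), it extends to a unitary from $H_1$ to $H_2$, and $Z\Omega_1=\Omega_2$. For $T\in\cla$ and $x\in P$, Equation (\ref{invariance}) gives
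\[
Z\Gamma(V^{(1)}_x)T\Omega_1=\theta(\alpha_x(T))\Omega_2=\beta_x(\theta(T))\Omega_2=\Gamma(V^{(2)}_x)ZT\Omega_1 .
\]
Thus $Z\Gamma(V^{(1)}_x)=\Gamma(V^{(2)}_x)Z$. The range of $\Gamma(V^{(i)}_{(0,t)})$ is $H_i(A\setminus D_t)$, so $Z$ also maps $H_1(A\setminus D_t)$ onto $H_2(A\setminus D_t)$. Lemma \ref{one particle} now shows that $ZK_1=K_2$. Let $L$ be the restriction of $Z$ to $K_1$. \hfill $\Box$

\section{Classification of the flows}

It remains to read the multiplicity from the isometric representation.

\begin{lmma}\label{multiplicity}
If $V^{(a,\kk_1)}$ and $V^{(a,\kk_2)}$ are unitarily equivalent, then $\dim\kk_1=\dim\kk_2$.
\end{lmma}

\textit{Proof.} Let $L:K_1\to K_2$ be an intertwining unitary. The quadrant $Q=[1,\infty)\times[0,\infty)$ satisfies
\[
Q=(A+(1,0))\cap(A+(0,-a)).
\]
So $L^2(Q,\kk_i)$ is the intersection of the ranges of $V^{(i)}_{(1,0)}$ and $V^{(i)}_{(0,-a)}$, and $L$ maps $L^2(Q,\kk_1)$ onto $L^2(Q,\kk_2)$. Translating, we find that $L$ maps $L^2(Q+x,\kk_1)$ onto $L^2(Q+x,\kk_2)$ for every $x\in P$. Hence $L$ intertwines the projections onto these subspaces, and for $f,g\in L^2(Q,\kk_1)$,
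\[
\int_{Q+x}\langle(Lf)(p)|(Lg)(p)\rangle\,dp=\int_{Q+x}\langle f(p)|g(p)\rangle\,dp .
\]
The sets $Q+x$, $x\in P$, include $Q$, are closed under finite intersections, and generate the Borel sets of $Q$. Therefore the two integrands agree almost everywhere on $Q$.

Apply this to the countably many functions $f_j=1_Ce_j$, where $C\subseteq Q$ is a unit square and $\{e_j\}$ is an orthonormal basis of $\kk_1$. For almost every $p\in C$, the vectors $(Lf_j)(p)$ are orthonormal in $\kk_2$. Thus $\dim\kk_1\leq\dim\kk_2$, and equality follows by symmetry. \hfill $\Box$

\begin{thm}[{\cite[Theorem 8.4]{ASS}}]\label{main}
Let $a_1,a_2<0$, and let $\kk_1,\kk_2$ be Hilbert spaces with dimensions in $\{1,2,\dots\}\cup\{\infty\}$. The following are equivalent.
\begin{enumerate}
\item[(i)] $V^{(a_1,\kk_1)}$ and $V^{(a_2,\kk_2)}$ are unitarily equivalent.
\item[(ii)] $\alpha^{(a_1,\kk_1)}$ and $\alpha^{(a_2,\kk_2)}$ are conjugate.
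\item[(iii)] $\alpha^{(a_1,\kk_1)}$ and $\alpha^{(a_2,\kk_2)}$ are cocycle conjugate.
\item[(iv)] $a_1=a_2$ and $\dim\kk_1=\dim\kk_2$.
\end{enumerate}
In particular, there are uncountably many cocycle conjugacy classes of CCR flows over $P$.
\end{thm}

\textit{Proof.} If (iv) holds, a unitary from $\kk_1$ to $\kk_2$, applied pointwise, gives (i). If $L$ is a unitary as in (i), then $\Gamma(L)W(f)\Gamma(L)^*=W(Lf)$, so $\Gamma(L)$ gives (ii). The trivial cocycle shows that (ii) implies (iii). Finally, assume (iii). Proposition \ref{shape} gives $a_1=a_2$. Proposition \ref{intertwiner} and Lemma \ref{multiplicity} then give $\dim\kk_1=\dim\kk_2$. \hfill $\Box$

\begin{rmrk}\rm
The continuity of the cocycle was never used, so Theorem \ref{main} remains true if arbitrary unitary cocycles are allowed in (iii). The second parameter is essential in Proposition \ref{vacuum}. For a one-parameter CCR flow, a Weyl gauge cocycle moves the vacuum state. Our argument therefore does not replace those of \cite{Sundar,Srini,SS} for arbitrary pure isometric representations.
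\end{rmrk}

\begin{thebibliography}{99}

\bibitem{ASS} A. Arjunan, R. Srinivasan and S. Sundar, \emph{$\mathrm{E}$-semigroups over closed convex cones}, J. Operator Theory \textbf{84} (2020), 289--322. Statement numbers refer to the version of July 2018, arXiv:1807.11375.

\bibitem{AS} A. Arjunan and S. Sundar, \emph{CCR flows associated to closed convex cones}, arXiv:1901.00265.

\bibitem{Arveson} W. Arveson, \emph{Noncommutative dynamics and $E$-semigroups}, Springer Monographs in Mathematics, Springer, 2003.

\bibitem{HM} H. Halvorson and M. M\"uger, \emph{Algebraic quantum field theory}, arXiv:math-ph/0602036.

\bibitem{IS} M. Izumi and R. Srinivasan, \emph{Generalized CCR flows}, arXiv:0705.3280.

\bibitem{KRP} K. R. Parthasarathy, \emph{An introduction to quantum stochastic calculus}, Birkh\"auser, 1992.

\bibitem{Pow} R. T. Powers, \emph{An index theory for semigroups of $*$-endomorphisms of $B(H)$ and type $\mathrm{II}_1$ factors}, Canad. J. Math. \textbf{40} (1988), 86--114.

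\bibitem{SS} P. Sarkar and S. Sundar, \emph{Examples of multiparameter CCR flows with non-trivial index}, arXiv:2108.04999.

\bibitem{Srini} R. Srinivasan, \emph{CCR and CAR flows over convex cones}, arXiv:1908.00188.

\bibitem{Sundar} S. Sundar, \emph{Arveson's characterisation of CCR flows: the multiparameter case}, arXiv:1906.05493.

\bibitem{Tsi} B. Tsirelson, \emph{Nonclassical stochastic flows and continuous products}, Probab. Surv. \textbf{1} (2004), 173--298.

\end{thebibliography}

\end{document}
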